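% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\TagsOnRight
\def\kk{\bold k}
\def\ev{\text{\rm ev}}
\def\od{\text{\rm odd}}
\def\dett{\operatorname{det}}

\topmatter
\title Paired bases, cubes, and the Farber-Turaev formula \endtitle
\abstract
We give a short proof of the theorem of Farber and Turaev which evaluates the Poincar\'e-Reidemeister scalar product on the torsion of an Euler structure. When even and odd basis vectors are grouped in pairs, the sign-refined maps of determinant lines become union, dualization and erasure of pairs. The characteristic class of the Euler structure is read off from the cubes in which simplices meet dual cells. One constant remains, and the trivial line bundle determines it. The proof treats bundles of even and odd rank together and quotes no theorem on torsions.
\endabstract
\endtopmatter

\document

\heading{\bf \S 1. Introduction}\endheading

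Consider a closed connected orientable PL-manifold $X$ of odd dimension and a flat vector bundle $F$ on it. Farber \cite{Fa} constructed a combinatorial norm on the determinant line of the cohomology of $F$ and identified it, for smooth $X$, with the Ray-Singer norm. Earlier, Turaev \cite{T1}, \cite{T2} had removed the ambiguity of the Reidemeister torsion by means of homology orientations and Euler structures.

The two constructions were brought together by Farber and Turaev \cite{FT}. They refined the norm to a bilinear form, the {\it Poincar\'e-Reidemeister scalar product}. Their main theorem says that the square of the torsion of an Euler structure $\xi$ equals $(-1)^z\dett_F(c(\xi))$. Here $c(\xi)\in H_1(X)$ is the characteristic class of $\xi$, and $z$ is an explicit multiple of the semi-characteristic of $X$.

The proof in \cite{FT} deals separately with even and odd rank and has six ingredients:
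\roster
\item"(a)" the torsion isomorphism commutes with fusion (\cite{FT}, Lemma 2.4);
\item"(b)" it commutes with duality (\cite{FT}, Lemma 2.6, where the signs are taken from the Appendix to \cite{T1});
\item"(c)" a parity count of cells, which gives multiplicativity (\cite{FT}, Theorem 7.1);
\item"(d)" the sign-refined torsion is invariant under subdivision (\cite{T1}, Theorem 3.2.1 and \cite{T2}, Lemma 3.2.3);
\item"(e)" passing to the dual cells shifts $\xi$ by $c(\xi)^{-1}$ (\cite{T2}, Lemma B.2.3);
\item"(f)" the effect of duality on homology orientations (\cite{T1}).
\endroster
Later treatments keep these ingredients. Braverman and Kappeler \cite{BK} prove (a) for other sign conventions by a parity computation, and Huang \cite{H} gives a $\bold Z/2$-graded analogue. Friedl, Kim and Kitayama \cite{FKK} prove the duality theorem for manifolds with boundary along Turaev's lines, quoting (d). Signs can also be organized by the graded lines of Knudsen and Mumford \cite{KM}, see \cite{N}, \cite{IM}. This addresses the algebraic ingredients, in conventions which still have to be compared with those of \cite{FT}.

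In this paper we prove the theorem, with the original conventions, from three short lemmas. The first shows that the signs defining fusion and duality, and up to a factor $(-1)^{\dim H_{\od}}$ the sign defining torsion, are exactly those which arise when a basis is arranged in even-odd pairs. After that, (a), (b) and (c) need no computation. The second lemma is a triangular change of basis. It replaces (d) by a weaker statement, containing a constant which we do not track. The third replaces (e): the intersections of simplices with dual cells are cubes, and the cubes of positive dimension correspond to the terms of the chain defining $c(\xi)$. Homology orientations and the involution on Euler structures take no part in the argument. The only outside input is the classical theory of dual cells and intersection numbers.

Several ideas are borrowed. The reduction to multiplicativity and duality is that of \cite{FT}, and the use of dual cells is due to Franz and Milnor, see \cite{M1}. Torsion as a comparison of odd with even chains goes back to Whitehead \cite{W}. Ranicki \cite{R} developed it, with signs, for complexes of Euler characteristic zero, and the last sum in (2-4) below is a form of his intertwining sign. Korzeniewski \cite{Ko} rescales the dual complex as we do in (2-5), and also finds the semi-characteristic as a sign term. Working one cell at a time in a subdivision is classical \cite{M2}, and fixing a sign by the trivial bundle is Turaev's idea \cite{T1}. The cubical subdivision is well known. What we have not found in the literature is Lemma 2.3 and the use of cubes in Lemma 4.3.

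Section 2 contains the linear algebra. In Section 3 we recall the topological definitions and state the theorem. Section 4 compares a triangulation with its dual decomposition. The proof is completed in Section 5, and Section 6 derives the cohomological version.

\heading{\bf \S 2. Determinant lines and paired bases}\endheading

In this section we recall the three sign-refined maps of \cite{FT} and describe them without signs. We fix a field $\kk$ of characteristic zero and an odd number $m$. All graded spaces and chain complexes in this section are finite-dimensional, lie in degrees $0,\dots,m$, and have {\it Euler characteristic zero}.

\subheading{2.1. Fusion, duality and torsion}
Put $\det V=\bigotimes_q(\det V_q)^{(-1)^q}$, where $\det V_q$ is the top exterior power and the exponent $-1$ denotes the dual. A {\it graded basis} $v$ of $V$ consists of ordered bases $v_q$ of the spaces $V_q$. It defines the element $[v]=\bigotimes_q(\wedge v_q)^{(-1)^q}$ of $\det V$. We use the residues modulo 2
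$$\alpha_q(V)=\sum_{j\le q}\dim V_j\equiv\sum_{j>q}\dim V_j,\qquad
M(V,W)=\sum_{q=1}^m\alpha_{q-1}(V)\,\alpha_q(W).$$
The following three definitions are those of \cite{FT}, Section 2.

The {\it fusion} $\mu:\det V\otimes\det W\to\det(V\oplus W)$ is
$$\mu([v]\otimes[w])=(-1)^{M(V,W)}[vw],\tag2-1$$
where $(vw)_q$ is $v_q$ followed by $w_q$.

Suppose that non-singular pairings $x\cdot y$ between $V'_{m-q}$ and $V_q$ are given, and let $v'_{m-q}$ be the basis dual to $v_q$. The {\it duality operator} $D:\det V\to\det V'$ is
$$D[v]=(-1)^{s(V)}[v'],\qquad s(V)=M(V,V)+\sum_{q\ \text{even}}\alpha_q(V).\tag2-2$$

Let $C$ be a chain complex with homology $H$. Take a graded basis $h$ of $H$, cycles $\hat h_q$ representing $h_q$, and sequences $u_q$ in $C_q$ such that $du_q$ is a basis of $dC_q$. The sequences $v_q=(du_{q+1},\hat h_q,u_q)$ form a graded basis $v$ of $C$. The {\it torsion isomorphism} $\varphi:\det C\to\det H$ is
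$$\varphi[v]=(-1)^{N(C)}[h],\qquad N(C)=\sum_{q=0}^m\alpha_q(C)\,\alpha_q(H).\tag2-3$$

For $i<j$, the number of integers strictly between $i$ and $j$ is odd exactly when $i\equiv j$ modulo 2. Therefore
$$M(V,W)\equiv\sum_{i<q<j}\dim V_i\,\dim W_j\equiv\sum_{i<j,\ i\equiv j}\dim V_i\,\dim W_j.\tag2-4$$

\subheading{2.2. Paired bases}
Write a graded basis $v$ in two rows of equal length, in order of decreasing degree:
$$\aligned
&\text{even row:}\quad v_{m-1},\ v_{m-3},\ \dots,\ v_0,\\
&\text{odd row:}\quad\ v_{m},\ v_{m-2},\ \dots,\ v_1.
\endaligned$$
We identify $\det V$ with $\det V_{\ev}\otimes(\det V_{\od})^{-1}$ by sending $[v]$ to the wedge of the even row tensored with the inverse of the wedge of the odd row. This identification does not depend on $v$.

A {\it paired basis} $P$ of $V$ is a homogeneous basis divided into pairs $\{x_i,y_i\}$, with $x_i$ of even and $y_i$ of odd degree. Set
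$$[P]=(x_1\wedge\dots\wedge x_r)\otimes(y_1\wedge\dots\wedge y_r)^{-1}\in\det V.$$
This element does not depend on the numbering of the pairs. For example, pairing the $i$-th vectors of the two rows of $v$ gives a paired basis with $[P]=[v]$. We call these pairs the {\it columns} of $v$.

In the situation of (2-2), put
$$(x,y)=(-1)^{\lceil q/2\rceil}\,x\cdot y\qquad(x\in V'_{m-q},\ y\in V_q),\tag2-5$$
and $(x,y)=0$ in non-complementary degrees. Replacing each vector of $P$ by its dual with respect to $(\ ,\ )$ gives a paired basis $P^*$ of $V'$.

In a chain complex, a pair of the form $\{u,du\}$ is called {\it cancelling}. A paired basis is {\it split} if it has the form $\hat P\cup E$, where $\hat P$ consists of pairs of cycles and $E$ of cancelling pairs. The homology classes of $\hat P$ then form a paired basis $P$ of $H$. The vectors used in (2-3) show that split bases exist. Finally, set
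$$\psi=(-1)^{\dim H_{\od}}\,\varphi:\det C\to\det H.\tag2-6$$

\proclaim{2.3. Lemma} For paired bases $P$ of $V$ and $R$ of $W$,
$$\mu([P]\otimes[R])=[P\cup R],\qquad D[P]=[P^*].$$
For a split basis $\hat P\cup E$ of a chain complex,
$$\psi[\hat P\cup E]=[P].$$
\endproclaim

\demo{Proof} Re-pairing the vectors of $P$ or $R$ by a permutation multiplies both sides of each formula by the sign of that permutation. So we may assume that $P$ and $R$ consist of the columns of graded bases: $v$ and $w$ in the first two formulas, $h$ in the third.

{\it Fusion.} The rows of $P\cup R$ are those of $v$ followed by those of $w$. To obtain the rows of $vw$, we move each $w_j$ past all $v_i$ with $i<j$ and $i\equiv j$. By (2-4), this produces the sign in (2-1).

{\it Duality.} Apart from the factors in (2-5), the rows of $P^*$ are those of $v'$ with the blocks in order of increasing degree. By (2-4), reversing the order of the blocks takes $M(V,V)$ transpositions modulo 2. Since $\lceil j/2\rceil$ is the number of even $q$ with $0\le q<j$, the factors in (2-5) contribute the exponent
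$$\sum_j\lceil j/2\rceil\dim V_j\equiv\sum_{q\ \text{even}}\alpha_q(V).$$
The total is $s(V)$, as in (2-2).

{\it Torsion.} Let $u_q$ list the vectors $u$ of degree $q$ with $\{u,du\}\in E$, and form the graded basis $v$ of (2-3). In both of its rows, move the blocks $\hat h_j$ to the right end, keeping their order. The result is
$$\matrix
du_m&u_{m-1}&du_{m-2}&\dots&du_1&\quad\hat h_{m-1},\dots,\hat h_0\\
u_m&du_{m-1}&u_{m-2}&\dots&u_1&\quad\hat h_m,\dots,\hat h_1,
\endmatrix$$
whose columns are $\hat P\cup E$. For each $q<j$, the block $\hat h_j$ has passed exactly one of $u_{q+1}$ and $du_{q+1}$. These have length $\alpha_q(C)+\alpha_q(H)$ modulo 2. So the number of transpositions is congruent to
$$\sum_q(\alpha_q(C)+\alpha_q(H))\,\alpha_q(H)\equiv N(C)+\sum_{q=0}^m\alpha_q(H)\equiv N(C)+\dim H_{\od}.$$
Now apply (2-3) and (2-6). \qed
\enddemo

\proclaim{2.4. Corollary} Let $P$ be a paired basis of a chain complex $C$.
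\roster
\item If $R$ is a paired basis of a second complex, then in the direct sum $\psi[P\cup R]=\mu(\psi[P]\otimes\psi[R])$.
\item If a complex $C'$ is paired with $C$ as in 2.1 and $(dx,y)=(x,dy)$, then $\psi[P^*]=D\psi[P]$, where $D$ refers to the induced pairing of homology.
\item If $C$ is a subcomplex of a complex with paired basis $P\cup E$, where $E$ consists of cancelling pairs, then the two complexes have the same homology and $\psi[P\cup E]=\psi[P]$.
\endroster
\endproclaim

\demo{Proof} By Lemma 2.3, both sides of each formula depend linearly on $[P]$, and in (1) also on $[R]$. So we may take $P$ and $R$ split. A union of split bases is split. So is the dual of a split basis $\hat P\cup E$: the vectors dual to $\hat P$ are cycles, and $d((du)^*)=u^*$ for $\{u,du\}\in E$. By Lemma 2.3, the three formulas now say that erasing the cancelling pairs commutes with union, commutes with dualization, and is unaffected by adding further cancelling pairs. \qed
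\enddemo

\heading{\bf \S 3. Torsions of Euler structures. Main theorem}\endheading

In this section we recall the objects which enter the theorem, following \cite{FT}. Let $X$ be a closed connected orientable PL-manifold of odd dimension $m$, so that $\chi(X)=0$. Fix an orientation and a PL-triangulation $\rho$ of $X$. Let $F$ be a flat $\kk$-vector bundle of rank $n$ over $X$, with dual $F^*$. The determinant of parallel transport along loops is a homomorphism $\dett_F:H_1(X)\to\kk^*$, and $\dett_{F^*}=\dett_F^{-1}$.

\subheading{3.1. Framings}
We use PL cell decompositions $K$ of $X$ whose closed cells are balls. Cells are open and oriented (an orientation of a point is a sign), and $|a|$ is the dimension of a cell $a$. The complex $C(K;F)$ is spanned by the chains $a\otimes s$, where $s$ is a flat section of $F$ over the closure $\bar a$. Its homology is $H_*(X;F)$.

A {\it framing} $e$ of $F$ over $K$ is a choice of a basis $e^a=(e^a_1,\dots,e^a_n)$ of flat sections over each $\bar a$. Order the cells in each dimension. Listing the chains $a\otimes e^a_1,\dots,a\otimes e^a_n$ cell after cell gives a graded basis $v(K,e)$ of $C(K;F)$.

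\subheading{3.2. Euler structures and their torsions}
Let $\underline a$ be the barycenter of a simplex $a$ of $\rho$. An {\it Euler structure} is a singular 1-chain with boundary $\sum_a(-1)^{|a|}\underline a$, taken modulo boundaries. It can be represented in the form
$$\xi=\sum_a(-1)^{|a|}\beta_a,$$
where $\beta_a$ is a path from a base point to $\underline a$. For a proper face $b<a$, let $\langle\underline b,\underline a\rangle$ be the segment from $\underline b$ to $\underline a$, and put (cf. \cite{HT})
$$W=\sum_{b<a}(-1)^{|a|-|b|}\langle\underline b,\underline a\rangle.$$
The closed simplex $\bar a$ and its closed dual cell have Euler characteristic 1. Hence the coefficient of $\underline a$ in $\partial W$ is
$$\sum_{b\le a}(-1)^{|a|-|b|}-\sum_{b\ge a}(-1)^{|b|-|a|}=(-1)^{|a|}-(-1)^{m-|a|}=2(-1)^{|a|}.\tag3-1$$
Thus $2\xi-W$ is a cycle. Its class $c(\xi)\in H_1(X)$ is the {\it characteristic class} of $\xi$.

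Transport one basis of the fiber over the base point along all the paths $\beta_a$. This gives a basis $e^a$ at each $\underline a$, and hence a framing $e$ over $\rho$. We call it a {\it $\xi$-framing}. The {\it torsion of $\xi$} is
$$\tau(X,\xi;F)=\varphi[v(\rho,e)]\in\det H_*(X;F).$$
For odd $n$, its sign depends on the order and the orientations of the simplices. One then chooses a {\it homology orientation}, that is, an orientation $\eta$ of $\det H_*(X;\bold R)$. One multiplies the torsion by the sign, relative to $\eta$, of the same element formed for the trivial real line bundle. The result is denoted $\tau(X,\eta,\xi;F)$.

The bundle $F\oplus F^*$ has even rank and $\dett_{F\oplus F^*}=1$. Its torsion therefore has no sign ambiguity and is the same for all $\xi$. It is denoted $\tau(X;F\oplus F^*)$.

\subheading{3.3. The Poincar\'e-Reidemeister scalar product}
Let $\rho^*$ be the dual decomposition, whose cell $a^*$ meets $a$ at $\underline a$. The intersection pairing between $C(\rho^*;F^*)$ and $C(\rho;F)$ takes $a^*\otimes t$ and $a\otimes s$ to $t(s)$, evaluated at $\underline a$, times the intersection sign of $a^*$ and $a$. Cells which are not dual to each other pair to zero. We use two classical properties of intersection numbers (\cite{ST}, Chapter X), written here for odd $m$:
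$$dx\cdot y=(-1)^q\,x\cdot dy\qquad(x\in C_{m-q+1}(\rho^*;F^*),\ y\in C_q(\rho;F)),\tag3-2$$
$$x\cdot y=y\cdot x\qquad(x\in H_{m-q}(X;\kk),\ y\in H_q(X;\kk)).\tag3-3$$
Formula (3-2) is a relation between incidence numbers, so it holds with any flat coefficients. Its sign is the one used in \cite{FT}, 2.5.

The induced pairing of homology gives, by (2-2), an isomorphism $D:\det H_*(X;F)\to\det H_*(X;F^*)$. The {\it Poincar\'e-Reidemeister scalar product} on $\det H_*(X;F)$ is
$$\langle A,B\rangle_{PR}=\mu(A\otimes DB)/\tau(X;F\oplus F^*).\tag3-4$$

The {\it semi-characteristic} of $X$ is $s\chi(X)=\dim H_{\ev}(X;\bold R)$. The next statement combines Theorems 6.2 and 6.4 of \cite{FT}.

\proclaim{3.4. Main Theorem (Farber and Turaev)} Let $X$ and $F$ be as above, and let $\xi$ be any Euler structure on $X$. Put $\tau=\tau(X,\xi;F)$ if $n$ is even. If $n$ is odd, put $\tau=\tau(X,\eta,\xi;F)$, where $\eta$ is any homology orientation. Then
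$$\langle\tau,\tau\rangle_{PR}=(-1)^z\,\dett_F(c(\xi)),\qquad z=n\cdot\frac{m+1}2\cdot s\chi(X).\tag3-5$$
\endproclaim

Thus $z$ is even if $n$ is even or $m\equiv3\pmod 4$, and $z\equiv s\chi(X)\pmod 2$ otherwise. We prove (3-5) for each triangulation $\rho$ separately, so the fact that the above objects are independent of $\rho$ is not used.

\heading{\bf \S 4. Properties of the torsion: subdivision and dual cells}\endheading

In this section we compare the torsions of $\rho$ and $\rho^*$, up to the $n$-th power of a constant which does not depend on the bundle.

\subheading{4.1. Matched decompositions}
Since $\chi(X)=0$, the even-dimensional cells of a decomposition $K$ can be put in bijection with the odd-dimensional ones. We call $K$ {\it matched} once the orientations and such a bijection are fixed; matched cells need not be incident. The cells then form a paired basis $P(K)$ of $C(K;\kk)$. A framing $e$ gives a paired basis $P(K,e)$ of $C(K;F)$, whose pairs are $\{a\otimes e^a_i,\,b\otimes e^b_i\}$ with $\{a,b\}\in P(K)$ and $1\le i\le n$. Put
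$$T(K,e)=\psi[P(K,e)]\in\det H_*(X;F).$$

If $Q$ is a subdivision of $K$, we identify a cell $a$ of $K$ with the sum of the coherently oriented $|a|$-cells of $Q$ inside it. This makes $C(K;F)$ a subcomplex of $C(Q;F)$ and gives the usual identification of homology. A framing $e$ over $K$ restricts to a framing over $Q$, equal to $e^a$ on every cell contained in $a$.

\proclaim{4.2. Lemma} Let $K$ and $Q$ be matched decompositions such that $Q$ subdivides $K$. There is $\lambda\in\kk^*$ such that
$$T(K,e)=\lambda^n\,T(Q,e)$$
for every $n$, every flat bundle of rank $n$, and every framing $e$ of it over $K$.
\endproclaim

\demo{Proof} For a cell $a$ of $K$, let $(C^a,d_a)$ be the cellular complex of the pair $(\bar a,\partial a)$ with respect to $Q$, with coefficients in $\kk$. Its homology is the line spanned by the cycle $a$. Hence $C^a$ has a homogeneous basis consisting of $a$ and of pairs $\{u,d_au\}$. All these pairs, together with $P(K)$, form a paired basis $R$ of the graded space $\bigoplus_aC^a=C(Q;\kk)$. Define $\lambda$ by $[R]=\lambda[P(Q)]$.

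A framing $e$ identifies the graded space $C(Q;F)$ with the sum of $n$ copies of $\bigoplus_aC^a$, the $i$-th copy being $\bigoplus_aC^a\otimes e^a_i$. The union of the $n$ copies of $P(Q)$ is $P(Q,e)$. So the union $R_n$ of the $n$ copies of $R$ satisfies $[R_n]=\lambda^n[P(Q,e)]$.

In $R_n$, replace each vector $d_au\otimes e^a_i$ by $d(u\otimes e^a_i)$. The difference is supported in $\partial a$, and so involves only cells of $K$ of dimension less than $|a|$. The change of basis is therefore unitriangular and preserves $[R_n]$. The new basis consists of $P(K,e)$ and cancelling pairs. By Corollary 2.4(3), $\psi[R_n]=T(K,e)$. \qed
\enddemo

The basis $e^a$ of a $\xi$-framing is given at the point $\underline a$, so it extends over $a^*$ as well as over $a$. In this way a $\xi$-framing is also a framing over $\rho^*$.

\proclaim{4.3. Lemma} Let $\rho$ and $\rho^*$ be matched. There is $\kappa\in\kk^*$ such that
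$$T(\rho^*,e)=\kappa^n\,\dett_F(c(\xi))^{-1}\,T(\rho,e)$$
for every $n$, every flat bundle $F$ of rank $n$, and every $\xi$-framing $e$ of $F$.
\endproclaim

\demo{Proof} The sets $a\cap b^*$ with $b\le a$ are the cells of a common subdivision $Q$ of $\rho$ and $\rho^*$. Indeed, $a\cap b^*$ consists of the points whose barycentric coordinates are positive exactly at the vertices of $a$ and maximal exactly at the vertices of $b$. Dividing the coordinates by their maximum identifies this set with an open cube of dimension $|a|-|b|$. Its closure is the closed cube, which contains the segment $\langle\underline b,\underline a\rangle$ as a diagonal.

Orient and match the cells of $Q$ arbitrarily. The framings over $\rho$ and $\rho^*$ restrict to two framings $e'$ and $e''$ over $Q$, equal on $a\cap b^*$ to $e^a$ and $e^b$ respectively. Lemma 4.2, applied twice, gives a constant $\kappa$ such that
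$$T(\rho^*,e)/T(\rho,e)=\kappa^n\,T(Q,e'')/T(Q,e').$$
For $b<a$, on the cube $a\cap b^*$ we have
$$\wedge e^b=\dett_F(\beta_b+\langle\underline b,\underline a\rangle-\beta_a)\,\wedge e^a.$$
Hence $T(Q,e'')/T(Q,e')$ is the value of $\dett_F$ on the cycle
$$\sum_{b<a}(-1)^{|a|-|b|}\,(\beta_b+\langle\underline b,\underline a\rangle-\beta_a).$$
The segments add up to $W$. By (3-1), the coefficient of $\beta_a$ is $-2(-1)^{|a|}$. So this cycle is $W-2\xi$, on which $\dett_F$ takes the value $\dett_F(c(\xi))^{-1}$. \qed
\enddemo

\heading{\bf \S 5. Proof of Theorem 3.4}\endheading

\subheading{5.1. The formula up to a constant}
Orient and order the simplices of $\rho$. They form a graded basis of $C(\rho;\kk)$, and we match them by its columns. Match the dual cells in the same way as the simplices, and orient them so that $(a^*,a)=1$ for the pairing (2-5). These choices do not involve $F$. Let $\kappa$ be the corresponding constant of Lemma 4.3.

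Let $e$ be a $\xi$-framing of $F$. The dual bases form a $\xi$-framing $f$ of $F^*$. With our matching, $P(\rho,e)$ consists of the columns of $v(\rho,e)$, so
$$\tau=\pm T(\rho,e).$$
Likewise, the columns of the graded basis given by the $\xi$-framing $(e,f)$ of $F\oplus F^*$ are $P(\rho,e)\cup P(\rho,f)$. For this bundle $\psi=\varphi$, because
$$\dim H_{\od}(X;F^*)=\dim H_{\ev}(X;F)=\dim H_{\od}(X;F).$$
Therefore Corollary 2.4(1) gives
$$\tau(X;F\oplus F^*)=\mu(T(\rho,e)\otimes T(\rho,f)).\tag5-1$$

Since $\lceil q/2\rceil-\lceil(q-1)/2\rceil\equiv q\pmod 2$, formula (3-2) says that $(dx,y)=(x,dy)$. Also $P(\rho,e)^*=P(\rho^*,f)$ by our choices. Corollary 2.4(2), followed by Lemma 4.3 for the bundle $F^*$, gives
$$D\,T(\rho,e)=T(\rho^*,f)=\kappa^n\,\dett_F(c(\xi))\,T(\rho,f).\tag5-2$$
Substitute (5-1) and (5-2) in (3-4). The sign in $\tau=\pm T(\rho,e)$ occurs twice, and we obtain
$$\langle\tau,\tau\rangle_{PR}=\kappa^n\,\dett_F(c(\xi)).\tag5-3$$

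\subheading{5.2. The constant}
Apply (5-2) to the trivial line bundle with $e=f=1$. It shows that $D$ acts on the line $\det H_*(X;\kk)$ as multiplication by $\kappa$.

Put $\sigma=(-1)^{(m+1)/2}$. Since $\lceil q/2\rceil+\lceil(m-q)/2\rceil=(m+1)/2$, formula (3-3) says that $(x,y)=\sigma\,(y,x)$ on $H_*(X;\kk)$. Take a homogeneous basis $x_1,\dots,x_r$ of $H_{\ev}(X;\kk)$, so that $r=s\chi(X)$. Let $y_1,\dots,y_r$ be the basis of $H_{\od}(X;\kk)$ with $(y_i,x_j)=\delta_{ij}$. The dual of the paired basis with pairs $\{x_i,y_i\}$ has pairs $\{\sigma x_i,y_i\}$. By Lemma 2.3, $\kappa=\sigma^r$. Thus $\kappa^n=(-1)^z$, and (5-3) is (3-5). \qed

\heading{\bf \S 6. The cohomological version}\endheading

For completeness we deduce the remaining form of the main theorem, Theorem 9.4 of \cite{FT}. The deduction is formal and is the same as there.

\subheading{6.1. Cohomological torsion and scalar product}
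Evaluation of cochains on chains makes $\det H^*(X;F)$ the dual of the line $\det H_*(X;F^*)$. Let $\tau'$ be the torsion of $\xi$ with coefficients in $F^*$, taken with a homology orientation if $n$ is odd. The {\it cohomological torsion} $\tau^\bullet\in\det H^*(X;F)$ is defined by $\tau^\bullet(\tau')=1$. The scalar product on $\det H^*(X;F)$ is
$$\langle\omega,\omega'\rangle_{PR}=\omega(A)\,\omega'(B)/\langle A,B\rangle_{PR},$$
where $A$ and $B$ are any non-zero elements of $\det H_*(X;F^*)$.

\proclaim{6.2. Corollary} Under the assumptions of Theorem 3.4,
$$\langle\tau^\bullet,\tau^\bullet\rangle_{PR}=(-1)^z\,\dett_F(c(\xi)).$$
\endproclaim

\demo{Proof} Take $A=B=\tau'$. The left-hand side becomes $\langle\tau',\tau'\rangle_{PR}^{-1}$. By Theorem 3.4 for $F^*$, this equals $(-1)^z\dett_{F^*}(c(\xi))^{-1}=(-1)^z\dett_F(c(\xi))$. \qed
\enddemo

\Refs
\widestnumber\key{FKK}

\ref\key BK\by M. Braverman, T. Kappeler\paper Refined analytic torsion as an element of the determinant line\jour Geom. Topol.\vol 11\yr 2007\pages 139--213\endref

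\ref\key Fa\by M. Farber\paper Combinatorial invariants computing the Ray-Singer analytic torsion\jour Differential Geom. Appl.\vol 6\yr 1996\pages 351--366\endref

\ref\key FT\by M. Farber, V. Turaev\paper Poincar\'e-Reidemeister metric, Euler structures, and torsion\jour J. reine angew. Math.\vol 520\yr 2000\pages 195--225\finalinfo Statements are numbered as in arXiv:math/9803137\endref

\ref\key FKK\by S. Friedl, T. Kim, T. Kitayama\paper Poincar\'e duality and degrees of twisted Alexander polynomials\jour arXiv:1107.3002\yr 2011\endref

\ref\key HT\by S. Halperin, D. Toledo\paper Stiefel-Whitney homology classes\jour Ann. of Math.\vol 96\yr 1972\pages 511--525\endref

\ref\key H\by R.-T. Huang\paper Refined analytic torsion for twisted de Rham complexes\jour arXiv:1001.0654\yr 2010\endref

\ref\key IM\by T. Ishibashi, Y. Mizuno\paper Adjoint Reidemeister torsion of 3-manifolds with torus boundary for semisimple algebraic groups\jour arXiv:2603.00816\yr 2026\endref

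\ref\key KM\by F. Knudsen, D. Mumford\paper The projectivity of the moduli space of stable curves, I\jour Math. Scand.\vol 39\yr 1976\pages 19--55\endref

\ref\key Ko\by A. Korzeniewski\paper Absolute Whitehead torsion\jour Geom. Topol.\vol 11\yr 2007\pages 215--249\endref

\ref\key M1\by J. Milnor\paper A duality theorem for Reidemeister torsion\jour Ann. of Math.\vol 76\yr 1962\pages 137--147\endref

\ref\key M2\by J. Milnor\paper Whitehead torsion\jour Bull. Amer. Math. Soc.\vol 72\yr 1966\pages 358--426\endref

\ref\key N\by L. I. Nicolaescu\book The Reidemeister torsion of 3-manifolds\publ de Gruyter\publaddr Berlin\yr 2003\endref

\ref\key R\by A. Ranicki\paper The algebraic theory of torsion I. Foundations\jour Lecture Notes in Math.\vol 1126\yr 1985\pages 199--237\endref

\ref\key ST\by H. Seifert, W. Threlfall\book A textbook of topology\publ Academic Press\publaddr New York\yr 1980\endref

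\ref\key T1\by V. G. Turaev\paper Reidemeister torsion in knot theory\jour Russian Math. Surveys\vol 41:1\yr 1986\pages 119--182\endref

\ref\key T2\by V. G. Turaev\paper Euler structures, nonsingular vector fields, and torsions of Reidemeister type\jour Math. USSR Izvestiya\vol 34:3\yr 1990\pages 627--662\endref

\ref\key W\by J. H. C. Whitehead\paper Simple homotopy types\jour Amer. J. Math.\vol 72\yr 1950\pages 1--57\endref

\endRefs
\enddocument
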